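\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{Freiman rank of random sets:\\ the hitting time and the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
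\maketitle

\begin{abstract}
Let $A$ be a subset of an abelian group $G$ of order $N$, built by adding elements in a random order. Call $A$ \emph{linear} if every Freiman homomorphism on $A$ extends to an affine map on $G$. At which moment does $A$ become linear, and how many Freiman homomorphisms does it have before then?

First, we show that with high probability $A$ becomes linear exactly when all of its elements lie in additive quadruples. In $\Z_N$ this happens at density about $(\frac23\log N)^{1/3}N^{-2/3}$. Second, we determine the Freiman dimension of a random subset of $\Z_N$ asymptotically, at every density and over every field. These results answer two questions of Conlon and Gowers. Third, we find a phase transition in $\Z_N$ at $|A|=1.984\ldots N^{1/3}$. Below it $A$ is Freiman isomorphic to a set of integers. Above it all Freiman homomorphisms are affine on a common subset containing more than $97\%$ of $A$.
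\end{abstract}

\section{Introduction}

Additive combinatorics often studies a set only through the solutions of $x+y=z+w$ that it contains. How much of the ambient group can be recovered from this information is measured by the maps that preserve it. Throughout, $G$ is an abelian group of order $N$ and $A\subseteq G$.

\begin{definition}
A map $f$ from $A$ to an abelian group $H$ is a \emph{Freiman homomorphism} if $f(x)+f(y)=f(z)+f(w)$ for all $x,y,z,w\in A$ with $x+y=z+w$. A \emph{Freiman isomorphism} is a bijection with this property in both directions.
\end{definition}

The obvious examples are restrictions of \emph{affine} maps $G\to H$, that is, of homomorphisms plus constants. For a field $\F$, let $\dim_\F(A)$ be the dimension of the space of Freiman homomorphisms $A\to\F$ modulo these examples. Then $\dim_\R(A)$ is the \emph{Freiman dimension} of $A$. If $G=\F=\Z_N$ with $N$ prime and $|A|\ge2$, then $\dim_\F(A)+1$ is the \emph{Freiman rank} of \cite{FP}.

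\begin{definition}
A set $R\subseteq A$ is \emph{rigid} in $A$ if every Freiman homomorphism from $A$ to any abelian group agrees on $R$ with an affine map. We call $A$ \emph{linear} if it is rigid in itself.
\end{definition}

For example, $G$ is linear, while on a Sidon set every function is a Freiman homomorphism. Our notion of linearity is stronger than that of \cite{FP}, where the only target is $\Z_N$. A short progression in a group of prime order is linear in that sense but not in ours.

Fiz Pontiveros \cite{FP} showed that on a random subset of $\Z_N$ of density $N^{-1/2+\epsilon}$, with high probability, all Freiman homomorphisms to $\Z_N$ are affine, and that this fails at density $o(N^{-2/3})$. Conlon and Gowers \cite{CG} proved linearity in every $G$ at density $C(\log N)^{1/3}N^{-2/3}$ for a large constant $C$, which is the right order of magnitude. They asked how the Freiman dimension decreases on the way to this density. They also suggested that it might reach zero at the very moment when every element lies in an additive quadruple. Recently Lou, Wang, Wu and Yan \cite{LWWY} found the dimension at density $cN^{-2/3}$ for sufficiently small $c$. We answer both questions.

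Give the elements $x\in G$ independent uniform labels $u_x\in[0,1]$ and let $A_p=\{x:u_x\le p\}$. Put
\[
n=Np,\qquad d=\kappa N^2p^3,\qquad \kappa=\frac{3-3\theta+\theta^2}{6},
\]
where $\theta$ is the proportion of $x\in G$ with $2x=0$. Then $d$ is essentially the expected number of quadruples through a given element. For cyclic groups $\kappa=\frac12+O(1/N)$, and we may take $d=N^2p^3/2$. An element $x\in A$ is \emph{isolated} if it lies in no solution of $x+y=z+w$ in four distinct elements of $A$. We write \emph{whp} for ``with probability tending to $1$ as $N\to\infty$''.

\begin{theorem}\label{hit}
Let $G$ be any abelian group of order $N$, and let $\tau$ be the least $p$ for which $A_p$ is non-empty and has no isolated element. Then whp $A_p$ is linear for every $p\ge\tau$, and is not linear for any $p<\tau$ with $|A_p|\ge\log^2N$. If $G=\Z_N$, the latter sets have non-affine Freiman homomorphisms both to $\Z_N$ and to $\R$. Moreover, if $3\kappa N^2p^3=\log N+\log\log N+\gamma$ with $\gamma$ fixed, then
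\[
\Prob(A_p\text{ is linear})=\exp\big(-(3\kappa e^{\gamma})^{-1/3}\big)+o(1).
\]
\end{theorem}

To describe what happens earlier, let $\lambda^*$ be the positive root of $\lambda(1+3e^{-\lambda})=4(1-e^{-\lambda})$, and let
\[
d^*=\lambda^*/(1-e^{-\lambda^*})^3=3.907\ldots.
\]
Let $\alpha=\alpha(d)$ be $0$ for $d\le d^*$, and the largest root of $\alpha=1-e^{-d\alpha^3}$ for $d>d^*$. In the second case $\alpha>0.97$. Finally let
\[
\phi(d)=1-\alpha-\tfrac d4(1-4\alpha^3+3\alpha^4).
\]
This function is continuous and positive. It equals $1-d/4$ for $d\le d^*$, and $\phi(d)\sim e^{-d}$ as $d\to\infty$.

\begin{theorem}\label{dim}
Let $G=\Z_N$, let $\F$ be any field (which may depend on $N$), and suppose that $n\to\infty$. If $n\phi(d)\to\infty$, then whp $\dim_\F(A_p)=(1+o(1))n\phi(d)$. If $n\phi(d)\to\mu<\infty$, then $\dim_\F(A_p)$ converges in distribution to a Poisson variable of mean $\mu$.
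\end{theorem}

\begin{theorem}\label{phase}
Let $G=\Z_N$ and let $d>0$ be fixed.
\begin{enumerate}
\item[(i)] If $d<d^*$, then whp $A_p$ is Freiman isomorphic to a set of integers.
\item[(ii)] If $d>d^*$, then whp the largest rigid subset of $A_p$ has $(\alpha(d)+o(1))n$ elements. In particular $A_p$ is not Freiman isomorphic to a set of integers.
\end{enumerate}
\end{theorem}

The number $d^*/4$ is the satisfiability threshold of random $4$-XORSAT \cite{PS}, and $\phi$ is the normalised nullity of a random matrix with four non-zero entries in each row \cite{ACGM,CEGHR}. Those theorems do not apply here, because the quadruples in $A_p$ are not independent. We do borrow the ideas of pinning and of frozen coordinates from \cite{CEGHR}, and we locate $d^*$ by a form of the Maxwell construction \cite{MMU}. As in \cite{CG}, linearity is proved first on most of the set and then on all of it, but our arguments are different and use no transference principle.

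\begin{remark}
The abstract of the published version of \cite{FP} asserts non-linearity up to $N^2p^3=2\log N-\omega(1)$. This is incompatible with Theorem \ref{hit}. At $2\log N$ the quantity $Ne^{-d}$, which counts the elements of $\Z_N$ outside $A+A-A$, becomes bounded. The expected number of isolated elements of $A$ is only about $Npe^{-d}$.
\end{remark}

Let us dispose of the easy obstruction, which goes back to \cite{FP}. Call $x$ \emph{exceptional} in $A$ if there are $a,c\in A\setminus\{x\}$ with $x+c=2a$ or, in case $G$ is cyclic, with $2x=a+c$.

\begin{claim}
Let $x\in A$ be isolated and not exceptional, and suppose that $A\setminus\{x\}$ lies in no coset of a proper subgroup. Then the indicator $1_x:A\to\Z_2$ is a non-affine Freiman homomorphism. If $G$ is cyclic, $\Z_2$ may be replaced by any non-zero ring.
\end{claim}

\begin{proof}
Consider an equation $x+y=z+w$ in $A$ whose two sides differ as multisets, and hence are disjoint. If $y\ne x$, then $z\ne w$ contradicts isolation and $z=w$ makes $x$ exceptional. So $y=x$, and $1_x$ respects the equation modulo $2$. In a cyclic group this case is excluded too. Finally, an affine map that vanishes on $A\setminus\{x\}$ vanishes everywhere.
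\end{proof}

\section{Setting and first observations}

The letter $\ell$ always denotes a prime. A \emph{random set of density $q$} contains each element of $G$ independently with probability $q$. The union of independent random sets of densities $q$ and $q'$ is a random set of density at most $q+q'$.

We shall treat all target groups at once, using a version of the universal ambient group of Konyagin and Lev \cite{KL}.

\begin{definition}
A \emph{relation} of $A$ is a non-zero vector $\mathbf e_x+\mathbf e_y-\mathbf e_z-\mathbf e_w\in\Z^A$ with $x+y=z+w$, taken up to sign. It \emph{involves} the elements of its support. Let $U(A)$ be the quotient of $\Z^A$ by the relations, let $[x]$ be the class of $\mathbf e_x$, and let $\Tor(A)$ be the torsion subgroup of $U(A)$.
\end{definition}

\begin{obs}\label{basic}
Freiman homomorphisms $A\to H$ correspond to homomorphisms $U(A)\to H$. This has the following consequences.
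\begin{enumerate}
\item[(a)] A set $R$ is rigid in $A$ if and only if some affine $\psi:G\to U(A)$ has $\psi(x)=[x]$ on $R$.
\item[(b)] For $A\subseteq A'$ there is a natural map $U(A)\to U(A')$, which we apply without comment. If $\psi(x)=[x]$ on $R$, then the same holds in $U(A')$ on $A'\cap(R+R-R)$.
\item[(c)] If $h_\F(A)$ is the dimension of the space of all Freiman homomorphisms $A\to\F$, then $h_{\F_\ell}(A)-h_\Q(A)=\dim\Tor(A)/\ell\Tor(A)$.
\item[(d)] If $\Tor(A)=0$, then $A$ is Freiman isomorphic to a set of integers. Indeed, $x\mapsto[x]$ is a Freiman isomorphism onto its image, since the inclusion $A\to G$ factors through it. A finite subset of $\Z^k$ is carried isomorphically into $\Z$ by $v\mapsto\sum v_iB^i$ for large $B$.
\end{enumerate}
\end{obs}

Large primes will be controlled by Hadamard's inequality, as in work on the integer homology of random complexes \cite{HKP,LP}.

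\begin{lemma}\label{had}
Let $\Lambda\le\Z^k$ be generated by vectors of length at most $12$, and let $T$ be a finite subgroup of $\Z^k/\Lambda$. Then $|T|\le12^k$, and for $L\ge2$,
\[
\sum_{\ell>L}\dim T/\ell T\le k\log12/\log L.
\]
\end{lemma}

\begin{proof}
The order of the torsion subgroup divides every non-zero minor of maximal size of the matrix of generators, and such a minor is at most $12^k$ in absolute value. Also $\prod_\ell|T/\ell T|\le|T|$.
\end{proof}

We also need a variant of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

\begin{lemma}\label{blr}
Let $\Sigma\subseteq G$ with $|\Sigma|\ge0.9N$, and let $\eta\le0.01$. Suppose that $F:\Sigma\to H$ satisfies $F(x)+F(y)=F(z)+F(w)$ for all but $\eta N^3$ solutions of $x+y=z+w$ in $\Sigma^4$. Then $F$ agrees with an affine map at all but $2\eta N$ points of $\Sigma$.
\end{lemma}

\begin{proof}
For $g\in G$, the set $\Sigma_g=\Sigma\cap(\Sigma-g)$ has at least $0.8N$ elements. Let $\sigma(g)$ be a most popular value of $F(y+g)-F(y)$ on $\Sigma_g$, and let $m_g$ be the number of $y$ giving another value. At least $0.8Nm_g$ ordered pairs $y,y'\in\Sigma_g$ give different values, and each yields a violated quadruple. So the set
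\[
E=\{(y,y')\in\Sigma^2:F(y')-F(y)\ne\sigma(y'-y)\}
\]
has size $\sum_g m_g\le1.25\eta N^2$.

If $y,y'\in\Sigma_g$ give different values, then $(y,y')$ or $(y+g,y'+g)$ is in $E$. Hence $0.8Nm_g\le2|E|$, so $m_g\le4\eta N$ for \emph{every} $g$. Given $g$ and $g'$, at least $0.7N>12\eta N$ elements $y$ have $y,y+g,y+g+g'\in\Sigma$. For one of them all three differences take their popular values, so $\sigma(g+g')=\sigma(g)+\sigma(g')$. Finally, some $y_0\in\Sigma$ is the first coordinate of at most $2\eta N$ pairs in $E$, and the map $y\mapsto F(y_0)+\sigma(y-y_0)$ is as required.
\end{proof}

\section{A sprinkling argument}

Suppose that a set $Z$ generates a subgroup of $U(X)$ with few generators. New random elements of $Z+Z-Z$ create no new generators, but the quadruples among them impose new relations. There is room for only a few irredundant relations, so soon almost every quadruple imposes a relation that holds already. Lemma \ref{blr} then produces an affine map.

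\begin{lemma}\label{irr}
Let $V\le U(X)$ be generated by $r$ elements. Let $\xi_1,\dots,\xi_s\in V$ be signed sums of at most $12$ classes $[x]$, none lying in the subgroup generated by the others. Then $s\le Lr+|X|\log12/\log L$ for every $L\ge2$.
\end{lemma}

\begin{proof}
A maximal subfamily that is independent over $\Q$ has at most $r$ members. Let it generate $V_0$. The other $\xi_i$ generate, still irredundantly, a finite subgroup $T$ of $U(X)/V_0$. Being a subquotient of $V$, the group $T$ can be generated by $r$ elements.

For each of these $\xi_i$, choose a maximal subgroup of $T$ containing all the others. It omits $\xi_i$ and has prime index. The $\xi_i$ that receive the same prime $\ell$ are linearly independent in $T/\ell T$. So $s\le r+\sum_\ell\dim T/\ell T$. Bound each term with $\ell\le L$ by $r$, and the rest by Lemma \ref{had}.
\end{proof}

\begin{proposition}\label{sprinkle}
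Let $Z\subseteq X\subseteq G$ be given, and suppose that $\Sigma=Z+Z-Z$ has at least $0.9N$ elements. Let $B$ be a random set of density $q$, where $m=Nq=\Omega(N^{1/3})$. Suppose that $|X|=O(m)$ and that $\langle[z]:z\in Z\rangle\le U(X)$ can be generated by $o(m)$ elements. Then whp there are an affine map $\psi:G\to U(X\cup B)$ and a set $\Sigma'\subseteq\Sigma$ with $|\Sigma\setminus\Sigma'|=o(N)$ such that
\[
[a]+[b]-[c]=\psi(a+b-c)\quad\text{whenever }a,b,c\in Z\text{ and }a+b-c\in\Sigma'.
\]
\end{proposition}

\begin{proof}
We may assume that $B$ contains independent random sets $B_1,\dots,B_4$ of density $q/4$. Put $\mathcal B=B_1\times\dots\times B_4$. Let $\mathcal Q$ be the set of $\mathbf y\in\Sigma^4$ with $y_1+y_2=y_3+y_4$. A \emph{lift} of $y\in\Sigma$ is an element $[a]+[b]-[c]\in U(X)$ with $a,b,c\in Z$ and $a+b-c=y$. A \emph{defect} of $\mathbf y\in\mathcal Q$ is an element $v_1+v_2-v_3-v_4$, where each $v_i$ is a lift of $y_i$. If $y\in B$, then every lift of $y$ equals $[y]$ in $U(X\cup B)$. So the defects of the quadruples in $\mathcal Q\cap\mathcal B$ vanish there.

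Call $\mathbf y\in\mathcal Q$ \emph{essential} if one of its defects is not in the group generated by the defects of the quadruples in $\mathcal Q\cap\prod_i(B_i\setminus\{y_i\})$. This event is independent of the event $\mathbf y\in\mathcal B$.

Choose a minimal generating family among the defects of $\mathcal Q\cap\mathcal B$. By Lemma \ref{irr}, with $L\to\infty$ slowly, it has at most $s$ members for some deterministic $s=o(m)$. It comes from at most $s$ quadruples, and we let $C_i$ be the set of their $i$th coordinates. Every essential $\mathbf y\in\mathcal B$ has $y_i\in C_i$ for some $i$.

Let $D_i(y)$ count the additive quadruples in $\mathcal B$ with $i$th coordinate $y$, and put $\nu=N^2q^3=\Omega(1)$. Two distinct such quadruples share at most one further coordinate, so
\[
\E\big(D_i(y)^2\mid y\in B_i\big)\le\nu+3N^3q^5+\nu^2=O(\nu^2).
\]
By the Cauchy--Schwarz inequality,
\[
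(q/4)^4\,\E\#\{\text{essential }\mathbf y\in\mathcal Q\}\le\sum_i\E\sum_{y\in C_i}D_i(y)=O(\nu\sqrt{sm})=o(N^3q^4).
\]
So whp only $o(N^3)$ quadruples are essential. All defects of the others vanish in $U(X\cup B)$.

Choose one lift $F(y)$ of each $y\in\Sigma$. By Lemma \ref{blr}, $F$ agrees in $U(X\cup B)$ with an affine map $\psi$ at all but $o(N)$ points. Each $y\in\Sigma$ is the first coordinate of at least $0.7N^2$ members of $\mathcal Q$. Hence all but $o(N)$ elements $y$ are the first coordinate of an inessential quadruple, and all lifts of such a $y$ coincide in $U(X\cup B)$.
\end{proof}

\section{Isolated elements}

In this section $\Omega(1)\le d\le3\log N$, so that $n=N^{1/3+o(1)}$. A \emph{triple of $x$} is a three-element set $\{a,b,c\}\subseteq G\setminus\{x\}$ which can be ordered so that $a+b-c=x$. Let $\cT_x$ be the family of these. Thus $x\in A$ is isolated if and only if $A$ contains no triple of $x$.

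An element lies in at most $3N$ members of $\cT_x$, and a pair lies in at most three. A set belongs to $\cT_x$ for at most three values of $x$. Of the three forms $a+b-c$, $a-b+c$ and $-a+b+c$, a given one, a given two, and all three equal $x$ for $N^2$, $\theta N^2$ and $\theta^2N^2$ choices of $(a,b,c)$ respectively. Hence $|\cT_x|=\kappa N^2+O(N)$.

We use Harris's inequality, which says that decreasing events are positively correlated, and the following form of Janson's inequality \cite[Theorem 2.18]{JLR}.

\begin{theorem}[Janson]
Let $\cT$ be a family of subsets of $G$. Put $\mu=\sum_{T\in\cT}p^{|T|}$ and $\Delta=\sum p^{|T\cup T'|}$, the last sum being over ordered pairs of intersecting, possibly equal, members. Then $A_p$ contains no member of $\cT$ with probability at most $\exp(-\mu^2/\Delta)$.
\end{theorem}

Call $S\subseteq G$ \emph{generic} if $\sum_{\{x,x'\}\subseteq S}|\cT_x\cap\cT_{x'}|\le N^{1.9}$. For $S=A_{2p}$ this sum has expectation $O(N^3p^2)=N^{5/3+o(1)}$. So whp all subsets of $A_{2p}$ are generic.

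\begin{lemma}\label{avoid}
Let $S$ be generic with $1\le s=|S|\le n$, and let $|E|\le3s$. The probability that $A_p\setminus E$ contains no triple of any $x\in S$ is at most
\[
\pi_s=\exp\Big(-\frac{sd\,(1-O(N^{-0.1}))}{1+O(sd/n)}\Big).
\]
In particular, $\pi_s=(1+o(1))e^{-sd}$ for fixed $s$. There are also constants $C_1,c_1>0$ such that $\pi_s\le(C_1e^{-d})^s$ for $s\le n/d^2$, and $\pi_s\le e^{-c_1\min(sd,n)}$ for all $s$.
\end{lemma}

\begin{proof}
At least $s|\cT_0|-N^{1.9}-9s^2N$ of the triples in question avoid $E$, so $\mu\ge sd(1-O(N^{-0.1}))$. Each of them meets at most $9sN$ others in one element and at most $9s$ others in two. So $\Delta/\mu\le1+9sNp^2+9sp=1+O(sd/n)$.
\end{proof}

\begin{lemma}\label{moments}
Suppose that $d\le\frac12\log N$ and $p'\le p$. Let $I$ be the number of elements of $A_{p'}$ that are isolated in $A_p$, and put $\mu=Np'e^{-d}$. If $\mu\to\infty$, then whp $I=(1+o(1))\mu$. If $\mu$ has a finite limit, then $I$ is asymptotically Poisson with that mean.
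\end{lemma}

\begin{proof}
It suffices to show that the $k$th factorial moment of $I$ is $(1+o(1))\mu^k$ for each fixed $k$. Condition on distinct $x_1,\dots,x_k$ lying in $A_{p'}$. For all but $O(N^{k-1})$ such tuples, no triple of any $x_i$ lies inside the tuple. Harris's inequality then shows that all the $x_i$ are isolated with probability at least
\[
(1-p^3)^{k|\cT_0|}(1-p^2)^{O(N)}(1-p)^{O(1)}=(1+o(1))e^{-kd}.
\]

For the upper bound, join $x$ to $x'$ if $|\cT_x\cap\cT_{x'}|>N^{1.8}$. This graph has maximum degree $O(N^{0.2})$, so $O(N^{j+0.2(k-j)})$ tuples induce $j$ components. One element from each component gives a generic set. By Lemma \ref{avoid}, the probability for such a tuple is therefore at most $(1+o(1))e^{-jd}$. Since $N^{-0.8}e^d\to0$, the terms with $j<k$ are negligible.
\end{proof}

A given $x$ is exceptional in $A_{2p}$ with probability $O(Np^2)$. By Harris's inequality and Lemma \ref{avoid},
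\begin{equation}\label{exc}
\E\#\{x\in A_{2p}:x\text{ has no triple in }A_p\text{ and is exceptional in }A_{2p}\}=O(ne^{-d}Np^2).
\end{equation}

\section{The dense case}

We now show that when $d\to\infty$ there are very few obstructions apart from isolated elements.

\begin{proposition}\label{tail}
Suppose that $d\to\infty$ and $d\le\log N$. Then whp there are an affine map $\psi:G\to U(A_p)$ and a set $W\subseteq A_{2p}$ of size $o(n)$ such that
\begin{enumerate}
\item[(a)] every $x\in A_{2p}\setminus W$ satisfies $[x]=\psi(x)$ in $U(A_p\cup\{x\})$;
\item[(b)] no element of $W$ has a triple in $A_p\setminus W$;
\item[(c)] at most $Cne^{-d}/d$ elements of $W$ have a triple in $A_{2p}$ that meets $W$, where $C$ is an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_1=pd^{-2/9}$ and $p_2=pd^{-1/9}$. By Lemma \ref{avoid} and Markov's inequality, whp $X=A_{p_1}$ has $|X+X-X|=(1-o(1))N$. Given $X$, we can write $A_{p_2}=X\cup B$, where $B$ is a random set of density $(1+o(1))p_2$. Whp $|X|=o(Np_2)$, so Proposition \ref{sprinkle} applies with $Z=X$. It gives a map $\psi$ and a set $\Sigma'$ of size $(1-o(1))N$, both depending only on $X$ and $B$.

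Let $W$ be the set of $x\in A_{2p}$ for which the equation in (a) fails. Then (b) follows from Observation \ref{basic}(b). Also $W\subseteq A_{2p}\setminus\Sigma'$, and exposing the remaining labels shows that whp this set has size $o(n)$. We may assume that $W$ is generic. The rest of the proof consists of two union bounds over the possible values $S$ of $W$, with $s=|S|$.

\medskip\noindent\emph{Large sets.} Let $\epsilon>0$ be a small constant and $n/d^2\le s\le\epsilon n$. The expected number of generic $S\subseteq A_{2p}$ of size $s$ satisfying (b) is at most $(2en/s)^s\pi_s$. The logarithm of the first factor is at most $s\log(2ed^2)=o(sd)$, and also at most $\epsilon n\log(2e/\epsilon)$. So the expectation is at most $e^{-c_1\min(sd,n)/2}\le e^{-c_1n/(2d)}$. Summing over $s$, whp $|W|<n/d^2$.

\medskip\noindent\emph{Small sets.} Suppose that more than $7(j-1)$ elements $x\in S$ have a triple $T_x\subseteq A_{2p}$ that meets $S$, where $j\ge1$. Form a graph on these elements by joining $x$ to the members of $T_x$. Its average degree is at most $6$, so it has an independent set $\{x_1,\dots,x_j\}$. Then no $x_i$ lies in any $T_{x_k}$, and each $T_{x_i}$ meets $S'=S\setminus\{x_1,\dots,x_j\}$.

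We count such configurations with $s<n/d^2$, giving each newly chosen element the weight $2p$. Put $u=|S'|=s-j$. The choice of $S'$ has total weight at most $(2n)^u/u!$. For each $i$ in turn, choose an element of $T_{x_i}$ in $S'$, in at most $s$ ways. Each of its other two elements is either new or one of at most $3s$ elements already chosen, which gives total weight at most $3n$. There are then at most three choices for $x_i$, and $x_i$ is new. So each $i$ contributes at most $54sn^2p\le C_2sd$. Every configuration is counted $j!$ times.

Given that all chosen elements are in $A_{2p}$, property (b) has probability at most $(C_1e^{-d})^s$. This is Lemma \ref{avoid}, with $E$ the set of chosen elements. Using $s^j/j!\le e^{u+j}$, the expected number of configurations is at most
\[
\sum_{u\ge0}\frac{(2n)^u}{u!}\,e^{u+j}(C_2d)^j(C_1e^{-d})^{u+j}\le\exp\big(2eC_1ne^{-d}-jd/2\big)
\]
for large $N$. If $j$ is the least integer greater than $8eC_1ne^{-d}/d$, this is at most $e^{-d/4}=o(1)$. Thus (c) holds with $C=56eC_1$.
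\end{proof}

\begin{proof}[Proof of Theorem \ref{hit}]
Choose $p_0$, with corresponding parameters $n_0$ and $d_0\sim\frac13\log N$, so that $n_0e^{-d_0}=\log\log N$. We check that five statements hold whp.

\smallskip
(1) \emph{For every $p\in[p_0,2p_0]$ the non-isolated elements of $A_p$ form a rigid set.} Apply Proposition \ref{tail} at $p_0$. The bound in (c) is less than $1$, so a non-isolated element of $A_p\cap W$ has a triple in $A_p\setminus W$. By (a) and Observation \ref{basic}(b), all non-isolated $x\in A_p$ satisfy $[x]=\psi(x)$ in $U(A_p)$.

\smallskip
(2) \emph{Every $x\in G$ has a triple in $A_{2p_0}$.} By Lemma \ref{avoid} this fails with probability $O(Ne^{-8d_0})=o(1)$.

\smallskip
(3) \emph{No $x$ with $u_x\in[p_0,2p_0]$ is isolated in $A_{u_x}$.} The expected number of such $x$ is at most
\[
(1+o(1))N\int_{p_0}^{2p_0}e^{-\kappa N^2u^3}\,du\le(1+o(1))\frac{n_0e^{-d_0}}{3d_0}=o(1).
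\]

(4) \emph{For $p\in[p_0,2p_0]$ no isolated element of $A_p$ is exceptional. For $p\le p_0$ every non-empty $A_p$ has an isolated element that is not exceptional.} The first part follows from \eqref{exc}. By Lemma \ref{moments}, some element of $A_{p_0/2}$ is isolated in $A_{p_0}$, which covers $p_0/2\le p\le p_0$. Put $p'=N^{-0.9}$. Since $Np'e^{-d_0/8}\to\infty$, the same lemma gives an element of $A_{p'}$ that is isolated in $A_{p_0/2}$. Since $N^3p'^4\to0$, all elements of $A_{p'}$ are isolated in $A_{p'}$. Since $Np'\cdot Np_0^2\to0$, none of them is exceptional in $A_{p_0}$. This covers $p\le p_0/2$.

\smallskip
(5) \emph{If $|A_p|\ge\log^2N$, then no coset of a proper subgroup contains more than two thirds of $A_p$.} Maximal subgroups are kernels of characters, so they have at most $N^2$ cosets in all. By Hoeffding's inequality, a given one contains more than two thirds of the first $k$ elements with probability at most $e^{-k/18}$. Now sum over $k\ge\log^2N$.

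\smallskip
By (2) and (4) we have $p_0<\tau\le2p_0$, and by (2) and (3) no $A_p$ with $p\ge\tau$ has an isolated element. These sets are linear by (1) if $p\le2p_0$, and then by (2) and Observation \ref{basic}(b) if $p>2p_0$. For $p<\tau$, statements (4) and (5) allow us to apply the Claim in the introduction. Finally, the value of $p$ in the last assertion has $ne^{-d}=(3\kappa e^\gamma)^{-1/3}+o(1)$, so the limit law follows from Lemma \ref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim} when $d\to\infty$]
Here $\phi(d)\sim e^{-d}$. Suppose first that $ne^{-d}\to0$. Then whp $A_p$ has no isolated element, by Lemma \ref{avoid} or by (2) above, and so it is linear.

Otherwise, passing to a subsequence, $ne^{-d}=\Omega(1)$ and hence $d\le\frac12\log N$. Let $I$ be the number of isolated elements of $A_p$. By Proposition \ref{tail}, the set $A_p\setminus W$ is rigid, so
\[
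\dim_\F(A_p)\le|W\cap A_p|\le I+Cne^{-d}/d.
\]
The indicators of the isolated elements that are not exceptional are Freiman homomorphisms. They are independent modulo affine maps, by (5) and because whp $I=o(n)$. Together with \eqref{exc}, this gives $\dim_\F(A_p)=I+o(ne^{-d})$ whp. Lemma \ref{moments} completes the proof.
\end{proof}

\section{The sparse case}

From now on $G=\Z_N$ and $M=(2N)^{1/3}$. Write $A^t$ for $A_p$ with $p=\min(1,tM/N)$, so that $n=tM$ and $d=t^3$. Implied constants are uniform for bounded $t$.

Our plan is to compute the change in $h_\F$ caused by one new element, and then to integrate. This becomes possible once the homomorphisms are required to vanish on a small random set.

\begin{definition}
For $A,P\subseteq G$, let $\cH(A,P)$ be the space of Freiman homomorphisms $A\cup P\to\F$ that vanish on $P$, and let $h(A,P)$ be its dimension. An element $y\in G$ is \emph{frozen} if every $f\in\cH(A\cup\{y\},P)$ has $f(y)=0$. Let $\Gamma(A,P)$ be the set of frozen elements.
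\end{definition}

Restricting homomorphisms shows that $\Gamma(A,P)\subseteq\Gamma(A',P')$ whenever $P\subseteq P'$ and $A\cup P\subseteq A'\cup P'$. Whether $y$ is frozen does not depend on whether $y\in A$.

The \emph{degree} $\deg(x)$ of $x$ in a set $X$ is the number of relations of $X\cup\{x\}$ that involve $x$. Deleting $x$ from $A$ and $P$ removes one variable and at most $1+\deg(x)$ equations, where the degree is taken in $A\cup P$. So it changes $h(A,P)$ by at most $1+\deg(x)$.

\begin{lemma}\label{conc}
Suppose that the pairs $(1_A(x),1_P(x))$, $x\in G$, are independent, and that $\Prob(x\in A\cup P)=O(M/N)$ for all $x$. Then degrees in $A\cup P$ satisfy $\E\deg(x)^k=O_k(1)$ for every $k$, and
\[
\Prob\big(|h(A,P)-\E h(A,P)|>M^{0.9}\big)=O(N^{-5}).
\]
\end{lemma}

\begin{proof}
Choose $k$ relations involving $x$ one after another. In a cyclic group, each element of a relation is determined up to two choices by the others. So at each step there are $O_k(N^{i-1})$ choices that introduce $i\in\{1,2,3\}$ new elements, and $O_k(1)$ that introduce none. Since $N^{i-1}(M/N)^i=O(1)$, the moments are bounded.

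Split $G$ into $\lceil M\rceil$ blocks of nearly equal size. Call an outcome good if all degrees are at most $M^{0.1}$ and each block contains at most $M^{0.1}$ elements of $A\cup P$. This has probability $1-O(N^{-10})$. If two good outcomes differ in $k$ blocks, then deleting those blocks from both shows that their values of $h$ differ by at most $4kM^{0.2}$. Extend $h$ from the good outcomes to a function with values in $[0,N]$ and the same Lipschitz constant. This changes the mean by $o(1)$. By the bounded differences inequality \cite[Corollary 2.27]{JLR}, the extension deviates from its mean by $M^{0.9}/2$ with probability at most $\exp(-\Omega(M^{0.4}))$.
\end{proof}

Let $P^\epsilon$ be a random set of density $\epsilon M/N$, independent of the labels. By the bound on degrees,
\begin{equation}\label{lip}
|\E h(A^t,P^\epsilon)-\E h_\F(A^{t'})|=O\big((|t-t'|+\epsilon)M\big)\qquad(0\le\epsilon\le1).
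\end{equation}
Put $\beta_N(t,\epsilon)=\Prob(0\in\Gamma(A^t,P^\epsilon))$, which is non-decreasing in both arguments. By translation invariance, $0$ may be replaced by any other element. Let $J=\lceil\log\log N\rceil$. By the pigeonhole principle we can fix $\epsilon=2^{-j}$, with $J\le j<2J$, such that
\begin{equation}\label{pigeon}
\int_0^\infty e^{-t}\big(\beta_N(t,2\epsilon)-\beta_N(t,\epsilon)\big)\,dt\le1/J.
\end{equation}
Note that $\epsilon\to0$ and $\epsilon=N^{-o(1)}$. Say that $t>0$ is \emph{regular with value $\beta$}, along a given sequence of $N$, if $\beta_N(t,\epsilon)$ and $\beta_N(t,2\epsilon)$ both tend to $\beta$. In the next three lemmas $t$ is regular with value $\beta$, and we write $A=A^t$, $P=P^\epsilon$, $\Gamma=\Gamma(A,P)$ and $q=\epsilon M/N$.

The first lemma shows that the frozen set has no arithmetic bias.

\begin{lemma}\label{unif}
Whp $|\Gamma|=(\beta+o(1))N$ and, uniformly in $x\in G$, the equation $a+b-c=x$ has $(\beta^3+o(1))N^2$ solutions in $\Gamma^3$.
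\end{lemma}

\begin{proof}
Fix $D\subseteq G$. Let $Q$ be a further independent random set of density $q$, and put
\[
Y=h(A\cup Q,P)-h(A\cup Q,P\cup(Q\cap D)).
\]
This is the rank of the evaluations at the points of $Q\cap D$ on the space $\cH(A\cup Q,P)$. Hence $Y\le|(Q\cap D)\setminus\Gamma|$.

If $y\in Q\cap D$ is not in $\Gamma(A,P\cup(Q\setminus\{y\}))$, then some member of this space is non-zero at $y$ and zero on the rest of $Q$. So $Y$ is at least the number of such $y$, and $\E Y\ge q|D|(1-\beta_N(t,2\epsilon))$. Apply Lemma \ref{conc} to both terms of $Y$, and Chernoff's inequality to $|(Q\cap D)\setminus\Gamma|$. With probability $1-O(N^{-5})$ we obtain
\[
q|D\setminus\Gamma|\ge q|D|(1-\beta_N(t,2\epsilon))-3M^{0.9},
\]
and so $|D\cap\Gamma|\le\beta|D|+o(N)$.

Whp this holds for all the $O(N^3)$ sets $D$ that are preimages of arcs under characters of $G$. Taking $D=G$ and using $\E|\Gamma|=(\beta+o(1))N$, we find that whp $|\Gamma|=(\beta+o(1))N$. The family is closed under complements, so $|D\cap\Gamma|=\beta|D|+o(N)$ for all its members.

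The level sets of the real and imaginary parts of a character $\chi$ belong to the family. It follows that $\hat\Gamma(\chi)=N^{-1}\sum_{y\in\Gamma}\overline{\chi(y)}$ is $o(1)$, uniformly over non-trivial $\chi$. The number of solutions is $N^2\sum_\chi\hat\Gamma(\chi)|\hat\Gamma(\chi)|^2\chi(x)$, and Parseval's identity finishes the proof.
\end{proof}

Next we show that the unfrozen neighbours of a new element can be given independent values.

\begin{lemma}\label{plant}
Fix $k$. Independently of $A$ and $P$, choose $x\in G$ uniformly, and then choose $k$ independent uniform solutions $(y_{3i-2},y_{3i-1},y_{3i})$ of $a+b-c=x$. Let $A^*=A\cup\{y_1,\dots,y_{3k}\}$. Then whp, for every $j$ with $y_j\notin\Gamma$, some $f\in\cH(A^*,P)$ has $f(y_j)=1$ and $f(y_i)=0$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma(A,P\cup\{y_i:i\ne j\})$. We must show that $\Prob(y_j\in\Gamma'\setminus\Gamma)\to0$. Since $\Gamma\subseteq\Gamma'$ and $\Prob(y_j\in\Gamma)\to\beta$, it is enough to prove that $\Prob(y_j\in\Gamma')\le\beta+o(1)$.

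Condition on $y_j$. For $i\ne j$, let $Q_i$ be independent random sets of density $q'=q/3k$. The law of $(Q_i\cup\{y_i\})_{i\ne j}$ has density
\[
\Lambda=\E_{y}\prod_{i\ne j}\frac{1[y_i\in Q_i]}{q'}
\]
with respect to the law of $(Q_i)_{i\ne j}$. Let $y'$ be an independent copy of $y$ given $y_j$. Then $\E\Lambda=1$ and
\[
\E\Lambda^2\le1+\sum_{S\ne\emptyset,\ j\notin S}q'^{-|S|}\,\Prob(y_i=y_i'\text{ for all }i\in S).
\]
Suppose that $S\cup\{j\}$ contains all three indices of exactly $r$ of the $k$ solutions. If $r=0$, the probability is $N^{-|S|}$, and the term is $N^{-|S|/3+o(1)}$. If $r\ge1$, the probability is $N^{-|S|+r-1}$ and $|S|\ge3r-1$, so the term is at most $N^{-2/3+o(1)}$. Thus $\E\Lambda^2\to1$, and the two laws are at total variation distance $o(1)$. By monotonicity,
\[
\Prob(y_j\in\Gamma')\le\Prob\Big(y_j\in\Gamma\big(A,P\cup\textstyle\bigcup_iQ_i\big)\Big)+o(1)\le\beta_N(t,2\epsilon)+o(1).\qedhere
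\]
\end{proof}

\begin{lemma}\label{cavity}
We have $\beta=1-e^{-d\beta^3}$. If $x\in G$ is uniform and independent of $A$ and $P$, then $x$ has a triple in $A\cap\Gamma$ with probability $\beta+o(1)$, and
\[
\E\big(h(A\cup\{x\},P)-h(A\setminus\{x\},P)\big)\to1-\beta-d(1-\beta^3).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E_{k,j}$ be the event that the following hold. The element $x$ has exactly $k$ triples in $A$, and they are disjoint. Exactly $j$ of them lie in $\Gamma$. The evaluations at the unfrozen elements of these triples are linearly independent on $\cH(A,P)$.

Sum over the possible triples and condition on their presence. This shows that $\Prob(\mathcal E_{k,j})$ is $(d+o(1))^k/k!$ times the probability that $\mathcal E_{k,j}$ holds for $A\cup T_1\cup\dots\cup T_k$, with $T_1,\dots,T_k$ as its $k$ triples, where the $T_i$ are independent and uniform in $\cT_x$. Up to an error $O(1/N)$ we may take the $T_i$ to be the solutions in Lemma \ref{plant}.

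Whp these are disjoint. Whp they are also the only triples of $x$ in $A^*$ that meet $\bigcup T_i$, since the expected number of others is $O(Np^2+p+1/N)$. The set $A$ contains no triple of $x$ with probability $e^{-d}+o(1)$, by Lemma \ref{moments}. By Lemma \ref{plant}, whp the $y_i$ that are frozen for $(A^*,P)$ are those in $\Gamma$, and the remaining evaluations are independent. Given typical $A$, $P$ and $x$, Lemma \ref{unif} shows that the $T_i$ lie in $\Gamma$ independently with probability $\beta^3+o(1)$. Therefore
\[
\Prob(\mathcal E_{k,j})\to e^{-d}\,\frac{d^k}{k!}\binom kj\beta^{3j}(1-\beta^3)^{k-j}.
\]
These limits sum to $1$. So whp one of the events occurs, and $j$ and $k-j$ are asymptotically Poisson with means $d\beta^3$ and $d(1-\beta^3)$.

Whp $x\notin A\cup P$, and the relations of $A\cup P\cup\{x\}$ that involve $x$ consist of one equation $x=a_i+b_i-c_i$ for each triple of $x$ in $A$. Indeed, the expected number of other relations is $O(\epsilon+Np^2)$. Then $\cH(A\cup\{x\},P)$ is the space of pairs $(f,v)\in\cH(A,P)\times\F$ with $f(a_i)+f(b_i)-f(c_i)=v$ for all $i$. On $\mathcal E_{k,j}$, exactly $j$ of these left-hand sides vanish identically, and the others are independent. If $j=0$, then $x$ is not frozen and the dimension changes by $1-k$. If $j\ge1$, then $x$ is frozen and the dimension changes by $-(k-j)$.

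Hence $\beta=\lim\Prob(x\in\Gamma)=1-e^{-d\beta^3}$, and this is also the limiting probability that $j\ge1$. The change in dimension is at most $1+\deg(x)$ in absolute value, so it is uniformly integrable by Lemma \ref{conc}. Its mean therefore tends to $e^{-d\beta^3}-d(1-\beta^3)$.
\end{proof}

The equation for $\beta$ may have several roots. Monotonicity allows only one jump between them, and the behaviour as $t\to\infty$ tells us where it is.

\begin{proposition}\label{area}
For every $t>0$ we have $\E h_\F(A^t)=(t\phi(t^3)+o(1))M$. If $t^3\ne d^*$, then $t$ is regular with value $\alpha(t^3)$ along the whole sequence.
\end{proposition}

\begin{proof}
By Helly's selection theorem, every subsequence has a further subsequence along which $\beta_N(\cdot,\epsilon)$ and $\beta_N(\cdot,2\epsilon)$ converge pointwise to non-decreasing functions. It suffices to work along such a subsequence. Let $\beta(t)$ be the first limit. By \eqref{pigeon}, almost every $t$ is regular.

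The derivative in $t$ of $\E h(A^t,P)/M$ is the expectation in Lemma \ref{cavity}, and $h(\emptyset,P)=0$. By dominated convergence,
\begin{equation}\label{int}
g(t):=\lim\frac{\E h(A^t,P)}M=\int_0^t\big(1-\beta(s)-s^3(1-\beta(s)^3)\big)\,ds.
\end{equation}
Since $0\le h(A,P)\le|A\setminus\Gamma|$, we also have
\begin{equation}\label{sandwich}
0\le g(t)\le t(1-\beta(t)).
\end{equation}

Put $\lambda(t)=t^3\beta(t)^3$ and $\delta(\lambda)=\lambda/(1-e^{-\lambda})^3$. If $t$ is regular and $\beta(t)>0$, then $t^3=\delta(\lambda(t))$. The derivative of $\delta$ has the sign of $e^\lambda-1-3\lambda$. So $\delta$ decreases up to some point $\lambda_c$ and increases afterwards. As $\lambda(t)$ is non-decreasing, at most one regular $t$ has $0<\lambda(t)<\lambda_c$. Hence there is $t_1\in(0,\infty]$ such that, almost everywhere, $\beta=0$ for $t<t_1$ and $\beta=\beta_+$ for $t>t_1$. Here $\beta_+(t)$ is the largest root of $\beta=1-e^{-t^3\beta^3}$. For $t\le t_1$ we get $g(t)=t-t^4/4$, so $t_1$ is finite by \eqref{sandwich}.

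Let $\Phi(d,\beta)=e^{-d\beta^3}-\frac d4(1-4\beta^3+3\beta^4)$. Its partial derivative in $\beta$ is $3d\beta^2(1-\beta-e^{-d\beta^3})$, which vanishes at $\beta_+$. Consequently
\begin{equation}\label{deriv}
\frac{\mathrm d}{\mathrm dt}\big(t\,\Phi(t^3,\beta_+)\big)=1-\beta_+-t^3(1-\beta_+^3).
\end{equation}
By \eqref{int}, the difference $g(t)-t\Phi(t^3,\beta_+)$ is constant for $t\ge t_1$. As $t\to\infty$, the quantity $1-\beta_+$ decays exponentially. So both terms tend to $0$, the first by \eqref{sandwich}, and the constant is $0$.

At $t=t_1$ this says that $\Phi(t_1^3,\beta_+)=1-t_1^3/4$. With $\lambda=t_1^3\beta_+^3>0$, this rearranges to
\[
\lambda(1+3e^{-\lambda})-4(1-e^{-\lambda})=0.
\]
The left side vanishes at $0$, tends to infinity, and has derivative $e^{-\lambda}(e^\lambda-1-3\lambda)$. So it has exactly one positive root, and $t_1^3=d^*$. Thus $g(t)=t\phi(t^3)$, and \eqref{lip} gives the first assertion. The two limit functions are monotone and equal to $\alpha(t^3)$ almost everywhere. They therefore equal it at every $t$ with $t^3\ne d^*$.
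\end{proof}

The proof also shows that $\phi$ is continuous. It is positive because $d^*<4$ and because the right side of \eqref{deriv} is negative, so that $g$ decreases to $0$ after $t_1$.

\begin{proof}[Proof of Theorem \ref{dim} when $d$ is bounded]
We may assume that $d$ converges. Note that $h_\F-2\le\dim_\F\le h_\F$. If the limit is positive, apply Proposition \ref{area}, \eqref{lip} and Lemma \ref{conc}. If $d\to0$, the expected number of relations is $O(N^3p^4+N^2p^3+Np^2)=o(n)$, so whp $h_\F(A_p)=(1+o(1))n$.
\end{proof}

\begin{corollary}\label{gens}
If $t=t(N)$ has a positive finite limit, then whp $\Tor(A^t)$ can be generated by $o(M)$ elements.
\end{corollary}

\begin{proof}
The least number of generators of $T=\Tor(A^t)$ is $\max_\ell\dim T/\ell T$. For each fixed $\ell$ this dimension is whp $o(M)$, by Observation \ref{basic}(c) and because the asymptotic value of $h_\F$ does not depend on $\F$. For all $\ell>L$ it is $O(M/\log L)$, by Lemma \ref{had}.
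\end{proof}

\section{The phase transition}

Above $d^*$, Corollary \ref{gens} supplies the small generating set needed for sprinkling.

\begin{proof}[Proof of Theorem \ref{phase}(ii)]
Take $\F=\Q$ and any fixed $t$ with $t^3>d^*$. Write $A=A^t$, $\alpha=\alpha(t^3)$ and $Z=A\cap\Gamma(A,P)$. We first record three estimates.

We have $\E|Z|=(\alpha+o(1))n$. Apply Lemma \ref{plant} with $k=1$, noting that $y_1$ and $y_2$ are independent and uniform. Together with Lemma \ref{unif}, it shows that both are frozen for $(A\cup\{y_1,y_2\},P)$ with probability $\alpha^2+o(1)$. So $\E|Z|^2=(\alpha^2+o(1))n^2$, and whp $|Z|=(\alpha+o(1))n$.

Next, $Z+Z-Z\subseteq\Gamma$, and $\E|Z+Z-Z|\ge(\alpha-o(1))N$ by Lemma \ref{cavity}. So Lemma \ref{unif} gives $|Z+Z-Z|=(\alpha+o(1))N\ge0.9N$ whp.

Finally, let $\rho(y)$ count the solutions of $a+b-c=y$ in $A^3$. Then $\rho(y)\le2\deg(y)+2|A|1_A(y)$, so
\begin{equation}\label{rho}
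\E\sum_y\rho(y)^2=O(N).
\end{equation}

\smallskip\noindent\emph{Upper bound.} Let $R$ be a largest rigid subset of $A$, chosen as a function of $A$, and suppose that $|R|\ge n/2$. By \eqref{rho} and Cauchy--Schwarz, whp $|R+R-R|\ge N/\log N$. So whp the independent set $P$ contains a point $y\in R+R-R$. Affine maps $G\to\Q$ are constant. Hence every $f\in\cH(A,P)$ is constant on $R$, with value $f(y)=0$. Thus $R\subseteq Z$.

\smallskip\noindent\emph{Lower bound.} Let $X=A\cup P$ and $V=\langle[z]:z\in Z\rangle\le U(X)$. A homomorphism $U(X)\to\Q$ that kills the classes of $P$ also kills $V$. So $V$ has rank at most $|P|$, which is whp $o(M)$. By Corollary \ref{gens} applied to $X$, the torsion subgroup of $V$ can be generated by $o(M)$ elements, and hence so can $V$.

Fix $\eta>0$ and apply Proposition \ref{sprinkle} with $B$ of density $\eta M/N$. By \eqref{rho} and Cauchy--Schwarz, whp only $o(N)=o(|Z|^3)$ choices of $(a,b,c)\in Z^3$ have $a+b-c\notin\Sigma'$. For all other choices, the function $F(z)=[z]-\psi(z)$ satisfies $F(a)+F(b)=F(c)$. Fixing a suitable pair $(a,b)$, we see that $F$ is constant on all but $o(n)$ elements of $Z$. These elements form a rigid subset of $X\cup B$.

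We can couple $X\cup B$ inside $A^{t+2\eta}$, and rigid sets remain rigid there. Replacing $t$ by $t-2\eta$ and letting $\eta\to0$ gives the lower bound, since $\alpha$ is continuous above $d^*$. Every Freiman homomorphism to $\Z$ is constant on a rigid set, which gives the last assertion.
\end{proof}

Below $d^*$ we shall show that $\Tor(A^t)=0$. A \emph{circuit} over a field is a minimal set of relations that is linearly dependent over that field. A \emph{triangle} is a set of three relations with $\pm r_1\pm r_2\pm r_3=0$, such as arises from $a-b=a'-b'=a''-b''$.

\begin{lemma}\label{circuits}
For every $t>0$ there is $\eta>0$ such that whp every circuit of $A^t$, over $\Q$ or over any $\F_\ell$, is a triangle or involves at least $\eta M$ elements.
\end{lemma}

\begin{proof}
Call a set of relations \emph{critical} if it is dependent over some $\F_\ell$, while its proper subsets are independent over every $\F_\ell$. Every circuit contains a critical set, and a circuit containing a triangle equals it. A circuit of $s$ relations involves at least $s-1$ elements. So it suffices to show that, for some $\eta'>0$, whp every critical set of $s\le\eta'M$ relations is a triangle.

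Regard each relation as having four slots. Suppose that a critical set involves $v$ elements. An element filling only one slot in all would have coefficient $\pm1$ in one relation and $0$ in the others, which is impossible in a circuit. Hence $v\le2s$.

Any $s-1$ of the relations are independent modulo every prime. By the Smith normal form, the corresponding equations have exactly $N^{v-s+1}$ solutions in $G^v$. The expected number of critical sets of size $s\le n/2$ is therefore at most
\[
\sum_{v\le2s}\frac{v^{4s}}{v!\,s!}N^{v-s+1}p^v\le2s\Big(\frac{en}{2s}\Big)^{2s}\frac{(2s)^{4s}}{s!}N^{1-s}\le N\Big(\frac{C_3s}{M}\Big)^s,
\]
where $C_3$ depends only on $t$. For small $\eta'$, the sum of this over $4\le s\le\eta'M$ is $O(N/M^4)=o(1)$.

It remains to treat $s\le3$. A fixed integer system of rank $r$ in $v$ variables has $O(N^{v-r})$ solutions in $\Z_N^v$. So the expected number of $v$-subsets of $A^t$ that carry $r$ relations independent over $\Q$ is $O(M^{v-3r})$. Thus whp every critical set with $s\le3$ has rank at most $2s/3<s$ over $\Q$. Take a dependence with coprime integer coefficients. By criticality no coefficient is divisible by a prime, so all are $\pm1$. Relations are non-zero and distinct up to sign, so $s=3$ and the set is a triangle.
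\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}(i)]
Let $t^3=d$ and fix $t<t'<t''$ with $t''^3<d^*$. Let $c_\F(A)$ be the number of relations of $A$ minus their rank over $\F$. That is,
\[
c_\F(A)=\#\{\text{relations of }A\}-|A|+h_\F(A).
\]
The expected number of relations of $A^{t''}$ is $N^3p^4/8+O(1)=t''^4M/4+O(1)$. So $\E c_\Q(A^{t''})=o(M)$ by Proposition \ref{area}. By Observation \ref{basic}(c) and Corollary \ref{gens}, whp $c_\F(A^{t''})=o(M)$ uniformly over $\F=\Q$ and all $\F=\F_\ell$. This bound passes to all subsets of $A^{t''}$, and so does the conclusion of Lemma \ref{circuits}.

Now run the process backwards. Given the set $A^{t''}$, we reach $A^{t'}$ by deleting elements in a uniformly random order, and whp there are $\Omega(M)$ deletions. No deletion increases $c_\Q$. As long as some circuit over $\Q$ is not a triangle, the next deletion hits it with probability $\Omega(1)$, and then $c_\Q$ decreases. This can happen only $o(M)$ times. So the probability that such a circuit survives $\Omega(M)$ deletions is $e^{-\Omega(M)}$, and whp all circuits of $A^{t'}$ over $\Q$ are triangles.

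Condition on the set $A^{t'}$. By Lemma \ref{had}, whp only $O(M)$ primes divide $|\Tor(A^{t'})|$. Apply the same argument to each of them as we pass from $A^{t'}$ to $A^t$. A union bound shows that whp, for all these primes $\ell$, all circuits of $A^t$ over $\F_\ell$ are triangles.

Let $\mathcal R$ be a maximal set of relations of $A^t$ that is independent over $\Q$. We claim that $\mathcal R$ is independent over every $\F_\ell$. If $\ell$ divides $|\Tor(A^{t'})|$, this holds because $\mathcal R$ contains no triangle. Otherwise, extend $\mathcal R$ to a maximal $\Q$-independent set $\mathcal R'$ of relations of $A^{t'}$. Every other relation of $A^{t'}$ forms a triangle with two members of $\mathcal R'$. So $\mathcal R'$ is a $\Z$-basis of the lattice spanned by the relations. The quotient $U(A^{t'})$ has no $\ell$-torsion, so $\mathcal R'$ is independent over $\F_\ell$.

Hence $h_{\F_\ell}(A^t)\le h_\Q(A^t)$ for every $\ell$. Parts (c) and (d) of Observation \ref{basic} now show that $\Tor(A^t)=0$ and that $A^t$ is Freiman isomorphic to a set of integers.
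\end{proof}

\end{document}
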